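\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\Ho}{\mathrm{Ho}\,}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\sma}{\wedge}
\newcommand{\la}[1]{\langle #1\rangle}

\begin{document}

\title{The fiberwise Wirthm\"uller isomorphism by three collapse maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the fiberwise Wirthm\"uller isomorphism of May and
Sigurdsson, for all compact Lie groups and all of the equivariant bundles of
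closed manifolds that they consider. The proof composes three Pontryagin--Thom
collapse maps. The composites that matter are collapses of spheres onto round
balls, and the theorem follows. Atiyah duality is a consequence of the argument
and is not used in it.
\end{abstract}

\maketitle

\section*{Introduction}

Let $p\colon E\rtarr B$ be an equivariant bundle whose fiber is a smooth closed
manifold. Pullback of parametrized $G$-spectra along $p$ has a left adjoint
$p_!$ and a right adjoint $p_*$. The monograph \cite{MS} culminates in the
theorem that a canonical map
\[ \omega_p\colon p_*X\rtarr p_!(X\sma_E C_p) \]
is an equivalence, where $C_p$ is inverse to the sphere bundle of tangents along
the fibers. This contains Wirthm\"uller's theorem \cite{W}, and the Adams
isomorphism is deduced from it in \cite[\S16.4]{MS}. Our purpose is to give a
simpler proof.

Embed $E$ fiberwise in a vector bundle $W$ over $B$, with normal bundle $\nu$,
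and let $TX=p_!(X\sma_E S^\nu)$. We must show that $T$ is right adjoint to $p^*$,
up to suspension by $W$. The unit is the collapse onto a tube around $E$, and
the counit should be the collapse onto a small ball around a point $e$ of $E$.
The difficulty is that the coefficients $X$ vary over that ball. The usual
remedy is to transport them to $e$. The transport then enters the triangle
identities and must be undone by homotopies.

We leave the coefficients where they are. The collapse onto the ball then lands
in a functor $Q$ which is not suspension, but is equivalent to it. All we need
to know about $Q$ is that it is fully faithful. In place of the second triangle
identity we need only a left inverse, and a third collapse, onto still smaller
balls, provides one. Checking this comes down to the triangle inequality.

We state the theorem in \S1, construct the collapse maps in \S2, and give the
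proof in \S3. The model categories of parametrized spectra, which give the
statement its meaning, are taken as known. One general proposition about their
derived functors is stated in \S1 and proven in \S4. It involves no duality
theory, and it makes the paper independent of the compatibility and duality
theorems of \cite{MS}.

\medskip

{\em Earlier work.} The first version of the theorem is due to Hu \cite{Hu}, and
the map $\omega_p$ comes from Fausk, Hu, and May \cite{FHM}. The proof in
\cite[Ch.~16]{MS} assumes Atiyah duality, reduces to a single manifold and then
to compact generators, and chases two diagrams of fattened ex-spaces. The
published book \cite[Chs.~18, 19]{MS2} uses instead the duality theory of
Costenoble and Waner \cite{CW}. Nonequivariant parametrized Poincar\'e duality
was studied by Klein \cite{K}, and Cnossen \cite{Cn} has placed these results in
a general theory of twisted ambidexterity.

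The closest argument to ours, and the most direct that we know, is Malkiewich's
treatment of Costenoble--Waner duality \cite[Theorem 7.7.1]{Mal1}, which is
written nonequivariantly. It shows that a collapse map and a path-valued
scanning map satisfy the two triangle identities in the bicategory of
parametrized spectra. Our first two maps are versions of these, and their
geometry goes back to Atiyah \cite{A} and to Dold and Puppe \cite{DP}. The
observation that triangle composites need only be invertible is familiar from
the theory of six functors \cite{Sch}. What we believe to be new is the use of
$Q$ and of the third collapse. These remove the paths and the homotopies that
undo them. We also need no bicategory, no reduction to generators, and no
reduction to the case of a single manifold.

\section{Base change and the Wirthm\"uller map}

Let $\Pi$ be a closed normal subgroup of a compact Lie group $\Gamma$, and let
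$G=\Gamma/\Pi$. Fix a smooth closed $\Gamma$-manifold $M$ and a principal
$(\Pi;\Gamma)$-bundle $P\rtarr B=P/\Pi$, and let
\[ p\colon E=P\times_\Pi M\rtarr B. \]
Bundles are locally trivial, hence are Serre $G$-fibrations. Following
\cite{MS}, we work with $k$-spaces, and base spaces are compactly generated and
of the homotopy types of $G$-CW complexes. No finiteness condition is placed on
$B$.

Let $G\sS_A$ be the category of orthogonal $G$-spectra over a base space $A$,
indexed on a complete universe. Write $[-,-]_A$ for maps in $\Ho G\sS_A$, $S_A$
for the unit object, and $D$ for the dual. A spectrum over $A$ is {\em
well-grounded} if its total spaces are compactly generated and its sections are
closed fiberwise cofibrations. Cofibrant spectra are well-grounded, so
$\Ho G\sS_A$ is the localization of the category of well-grounded spectra at the
stable equivalences.

For a Euclidean $G$-vector bundle $\xi$ over $A$, let $S^\xi$ be its fiberwise
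one-point compactification and let $\Sigma^\xi=(-)\sma_A S^\xi$. More generally,
call an ex-$G$-space $K$ over $A$ {\em good} if it is well-grounded, its
projection is a Serre $G$-fibration, and each $K_a$ has the based homotopy type
of a $G_a$-CW complex. We omit $\Sigma^\infty$ from the notation. The proof of
the following result is deferred to \S4.

\begin{prop}\label{derived}
\begin{enumerate}[(i)]
\item The functors $p^*$, $p_!$, and $(-)\sma_A K$ for good $K$ preserve
well-grounded spectra and the stable equivalences between them. On such spectra
they compute the corresponding derived functors.
\item The functor $\Sigma^\xi$ is a self-equivalence of $\Ho G\sS_A$.
\end{enumerate}
\end{prop}

For a vector $w$ in $\xi$, let $\la{w}\in S^\xi$ be $w/(1-|w|)$ if $|w|<1$, and
let it be the basepoint otherwise. This identifies $S^\xi$ with the fiberwise
quotient of the unit disk bundle by its boundary. For $r>0$ and a $G$-section
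$\sigma$ of $\xi$, the {\em round collapse}
\begin{equation}\label{round}
S^\xi\rtarr S^\xi,\qquad w\mapsto \la{r(w-\sigma)},
\end{equation}
is fiberwise $G$-homotopic to the identity: slide $\sigma$ to $0$ and $r$ to
$1$, and then use $w/(1-\lambda|w|)$. So is the map $\la{w}\mapsto\la{3w}$.

Embed $M$ in an orthogonal representation $V$ of $\Gamma$ \cite[VI.4]{Br}. Let
$N_M$ be the set of points at distance at most $1$ from $M$.

\begin{lem}\label{tube}
After multiplying the inner product of $V$ by a large constant, the following
statements hold.
\begin{enumerate}[(i)]
\item Each $y\in N_M$ has a unique nearest point $\pi y\in M$, and
$y\mapsto(\pi y,\,y-\pi y)$ is a $\Gamma$-diffeomorphism from $N_M$ to the unit
disk bundle of the normal bundle $\nu_M$.
\item For $|w|\leq 1$, the self-map $m\mapsto\pi(m+w)$ of $M$ is bijective.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is the tubular neighborhood theorem. The map in (ii) is the identity
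when $w=0$. By compactness, it is a local diffeomorphism for all small $w$. It
is then a covering map which is homotopic to the identity, so it is bijective.
\end{proof}

Apply $P\times_\Pi(-)$ to $V$, $\nu_M$, and $N_M$. We obtain a Euclidean
$G$-vector bundle $W$ over $B$, a Euclidean $G$-vector bundle $\nu$ over $E$,
inclusions $E\subset N\subset W$, and a retraction $\pi\colon N\rtarr E$. Points
that appear in the same formula will always lie over the same point of $B$. If
$e\in E$ and $|y-e|\leq 1$, then
\begin{equation}\label{nearest}
y\in N \qquad\text{and}\qquad |y-\pi y|\leq |y-e|.
\end{equation}
We also write $\Sigma^W$ for the functor $\Sigma^{p^*W}$ on spectra over $E$.

The sphere bundles, the bundle of Thom spaces $p_!S^\nu$, the bundle
$p_!S^0_E=E\amalg B$, and their pullbacks are all good. Therefore, for $K=S^\nu$
or $K=S^0_E$ and well-grounded $Y$, the derived projection map
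\begin{equation}\label{proj}
p_!(p^*Y\sma_E K)\rtarr Y\sma_B p_!K
\end{equation}
is the evident point-set isomorphism. Indeed, it is adjoint to
\[ p^*Y\sma_E K\rtarr p^*Y\sma_E p^*p_!K\cong p^*(Y\sma_B p_!K), \]
and Proposition \ref{derived}(i) applies to every functor in sight. Similarly,
$\Sigma^W$ commutes with $p^*$ and $p_!$.

\begin{defn}\label{object}
Let $C_p=\Sigma^{-W}S^\nu$, where $\Sigma^{-W}$ is inverse to $\Sigma^W$. Let
\[ \alpha_p\colon p_!C_p\rtarr D(p_!S_E) \]
be obtained by applying $\Sigma^{-W}$ to the adjoint of the Atiyah pairing
\[ p_!S^\nu\sma_B p_!S^0_E\rtarr S^W,\qquad
\la{y-\pi y}\sma e\mapsto\la{y-e}. \]
\end{defn}

In \cite[\S16.3]{MS}, these data are defined by applying a symmetric monoidal
extension of $P\times_\Pi(-)$ to the corresponding data for $M\rtarr *$.
Definition \ref{object} writes out the result. Remark \ref{robust} will show
that only the restriction of $\alpha_p$ to fibers matters.

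\begin{thm}[The fiberwise Wirthm\"uller isomorphism]\label{main}
The map $\alpha_p$ is an equivalence. Let $\tau\colon S_B\rtarr p_!C_p$ be the
dual of the counit $p_!S_E\rtarr S_B$, followed by $\alpha_p^{-1}$, and let
$\varepsilon$ be the counit of $(p^*,p_*)$. For every $G$-spectrum $X$ over $E$,
the composite
\[ \omega_p\colon p_*X\xrightarrow{\mathrm{id}\sma\tau} p_*X\sma_B p_!C_p
\simeq p_!(p^*p_*X\sma_E C_p)
\xrightarrow{p_!(\varepsilon\sma\mathrm{id})} p_!(X\sma_E C_p) \]
is an equivalence in $\Ho G\sS_B$.
\end{thm}

\section{Three collapse maps}

In this section, $X$ and $Y$ are well-grounded ex-$G$-spaces or $G$-spectra over
$E$ and $B$. We give the formulas for ex-spaces. They carry the coordinate in
$X$ or $Y$ along unchanged, so they commute with smash products with based
spaces and apply levelwise to spectra.

\begin{defn}
Let $TX=p_!\Sigma^\nu X$. Its points are written
\[ [y,x]=x\sma\la{y-\pi y},\qquad y\in N,\quad x\in X_{\pi y}. \]
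Let $QX$ be the ex-space over $E$ whose points over $e$ are
\[ [e,y,x],\qquad |y-e|\leq 1,\quad x\in X_{\pi y}. \]
It is the quotient of the space of such triples in which $[e,y,x]$ is identified
with the basepoint over $e$ when $|y-e|=1$ or $x$ is a basepoint.
\end{defn}

When the coefficients are constant along fibers, we have an isomorphism
\begin{equation}\label{constant}
Qp^*Y\cong\Sigma^Wp^*Y,\qquad [e,y,z]\mapsto z\sma\la{y-e}.
\end{equation}
In general, the following weaker statement holds.

\begin{lem}\label{Q}
There is a natural zig-zag of level equivalences between $QX$ and $\Sigma^WX$.
Therefore $Q$ induces a self-equivalence of $\Ho G\sS_E$.
\end{lem}

\begin{proof}
For $J=\{0\}$, $\{1\}$, or $[0,1]$, let $A_J$ be the space of quadruples
$(e,w,\lambda,x)$ with $|w|\leq 1$, $\lambda\in J$, and
$x\in X_{\pi(e+\lambda w)}$. Let $A'_J$ be the subspace on which $|w|=1$ or $x$
is a basepoint. Let $Q_JX=A_J\cup_{A'_J}E$, glued along the coordinate $e$. Then
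$Q_{\{0\}}X\cong\Sigma^WX$ and $Q_{\{1\}}X\cong QX$.

Write $D(W)$ and $S(W)$ for the unit disk and sphere bundles. By Lemma
\ref{tube}(ii) and compactness of the fibers, the map
$(e,w,\lambda)\mapsto(\pi(e+\lambda w),w,\lambda)$ is a $G$-homeomorphism of
$E\times_BD(W)\times J$. Forgetting $e$ therefore identifies $(A_J,A'_J)$ with
the $G$-NDR pair
\[ \bigl(X\times_BD(W),\ X\times_BS(W)\cup E\times_BD(W)\bigr)\times J. \]
By the gluing lemma, the inclusions
$Q_{\{0\}}X\rtarr Q_{[0,1]}X\longleftarrow Q_{\{1\}}X$ are weak
$G$-equivalences. The last statement now follows from Proposition
\ref{derived}.
\end{proof}

The points of $TQX$ are $[v,y,x]=[v,[\pi v,y,x]]$, where $v\in N$,
$|y-\pi v|\leq 1$, and $x\in X_{\pi y}$. Two applications of the triangle
inequality, together with \eqref{nearest}, give the implication
\begin{equation}\label{third}
|y-\pi y|<\tfrac13\ \text{ and }\ |v-\pi y|<\tfrac13
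\quad\Longrightarrow\quad
|v-\pi v|<\tfrac13\ \text{ and }\ |y-\pi v|<1.
\end{equation}

\begin{con}
Define natural maps
\begin{alignat*}{2}
u_Y&\colon \Sigma^WY\rtarr Tp^*Y, &\qquad
z\sma v&\mapsto[v,z],\\
c_X&\colon p^*TX\rtarr QX, &
(e,[y,x])&\mapsto[e,y,x],\\
d_X&\colon TQX\rtarr\Sigma^WTX, &
[v,y,x]&\mapsto x\sma\la{3(y-\pi y)}\sma\la{3(v-\pi y)}.
\end{alignat*}
The value of $u_Y$ is the basepoint if $v\notin N$, and the value of $c_X$ is
the basepoint if $|y-e|>1$. In the last line, $\Sigma^WTX$ is identified with
$p_!(X\sma_ES^\nu\sma_Ep^*S^W)$.

The map $c_X$ respects the identifications in its source by \eqref{nearest}, and
$d_X$ does so by \eqref{third}. Pullback along a map of base spaces preserves
pushouts of $k$-spaces, so the sources are quotients of the indicated spaces of
tuples. On these spaces, each map is given by continuous formulas on two closed
sets that agree on the overlap. Thus all three maps are continuous.
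\end{con}

\begin{lem}\label{composites}
The following composites are fiberwise homotopic to identity maps.
\begin{gather*}
\beta_Y\colon \Sigma^Wp^*Y\cong p^*\Sigma^WY\xrightarrow{\ p^*u\ }p^*Tp^*Y
\xrightarrow{\ c\ }Qp^*Y\cong\Sigma^Wp^*Y,\\
\gamma_X\colon\Sigma^WTX\xrightarrow{\ u\ }Tp^*TX\xrightarrow{\ Tc\ }TQX
\xrightarrow{\ d\ }\Sigma^WTX.
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{nearest} and \eqref{constant}, $\beta_Y$ sends $z\sma v$ over $e$ to
$z\sma\la{v-e}$. This is the smash product of $p^*Y$ with the round collapse
\eqref{round} of $p^*S^W$ about the section $e\mapsto e$.

By \eqref{third}, $\gamma_X$ sends $[y,x]\sma v$ to
$x\sma\la{3(y-\pi y)}\sma\la{3(v-\pi y)}$. Thus $\gamma_X=p_!(X\sma_Eh)$, where
$h$ is the self-map of $S^\nu\sma_Ep^*S^W$ given over $e$ by
\[ \la{n}\sma v\mapsto\la{3n}\sma\la{3(v-e)}. \]
Both smash factors of $h$ are fiberwise homotopic to identity maps.
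\end{proof}

The functors $p^*$, $T$, $\Sigma^W$, and $Q$ preserve stable equivalences
between well-grounded spectra. Hence $u$ and $c$ descend to natural
transformations of functors on homotopy categories. One point about $d$ needs
care.

\begin{warn}
We do not claim that $QX$ is well-grounded. The derived functor of $T$ takes the
value $T((QX)^c)$ on it, where $(-)^c\rtarr\mathrm{id}$ is functorial cofibrant
approximation. In the homotopy category, $d_X$ will mean the composite
$T((QX)^c)\rtarr TQX\rtarr\Sigma^WTX$. Since $p^*TX$ is well-grounded,
naturality of $(-)^c\rtarr\mathrm{id}$ shows that the derived composite
$d\circ Tc$ is represented by the point-set composite. Thus Lemma
\ref{composites} holds in the homotopy category.
\end{warn}

\section{The proof of the Wirthm\"uller isomorphism}

We now work in homotopy categories. The following proposition is the substance
of the theorem.

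\begin{prop}\label{bijection}
For spectra $X$ over $E$ and $Y$, $Z$ over $B$, the functions
\begin{alignat*}{2}
\phi&\colon[p^*Y,X]_E\rtarr[\Sigma^WY,TX]_B, &\qquad \phi(f)&=Tf\circ u_Y,\\
\psi&\colon[Z,TX]_B\rtarr[p^*Z,QX]_E, & \psi(g)&=c_X\circ p^*g,
\end{alignat*}
are bijections. In particular, $\Sigma^{-W}T$ is right adjoint to $p^*$.
\end{prop}

\begin{proof}
By naturality of $u$ and Lemma \ref{composites},
\[ d_X\circ T\psi(g)\circ u_Z
= d_X\circ Tc_X\circ u_{TX}\circ\Sigma^Wg=\Sigma^Wg. \]
Since $\Sigma^W$ is faithful, $\psi$ is injective. We may assume that
$Z=\Sigma^WY$. By naturality of $c$,
\[ \psi\phi(f)=Qf\circ c_{p^*Y}\circ p^*u_Y. \]
Here $c_{p^*Y}\circ p^*u_Y$ is an equivalence by Lemma \ref{composites}, and $Q$
is fully faithful by Lemma \ref{Q}. Thus $\psi\phi$ is bijective. It follows
that $\psi$ is bijective, and therefore so is $\phi$.
\end{proof}

It remains only to recognize $\psi$ and $\phi$ as the functions induced by
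$\alpha_p$ and $\omega_p$.

\begin{proof}[Proof of Theorem \ref{main}]
First take $X=S_E$, so that $TX=p_!S^\nu$ and $QX\cong p^*S^W$. By \eqref{proj}
with $K=S^0_E$ and the adjunction $(p_!,p^*)$,
\[ [Z,\Sigma^WD(p_!S_E)]_B\cong[Z\sma_Bp_!S_E,S^W]_B\cong[p^*Z,p^*S^W]_E. \]
The map $c_{S_E}$ sends $(e,y)$ to $\la{y-e}$, so it is the adjoint of the
Atiyah pairing. Composition with $\Sigma^W\alpha_p$ therefore corresponds to
$\psi$ under these isomorphisms. By the Yoneda lemma, $\alpha_p$ is an
equivalence.

When $Z=S^W$, the $W$-suspension of the dual of $p_!S_E\rtarr S_B$ corresponds
to the identity map of $p^*S^W$. Thus $\psi(\Sigma^W\tau)=\mathrm{id}$. Let
$t=u_{S_B}\colon S^W\rtarr p_!S^\nu$ be the Pontryagin--Thom map. Then
$\psi(t)=\beta_{S_B}=\mathrm{id}$, and we conclude that $\Sigma^W\tau=t$.

Now let $X$ be arbitrary, and let $g\colon Y\rtarr p_*X$ have adjoint
$f\colon p^*Y\rtarr X$. By naturality of the projection map, $\omega_p\circ g$
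is the composite
\[ Y\xrightarrow{\mathrm{id}\sma\tau}Y\sma_Bp_!C_p\simeq p_!(p^*Y\sma_EC_p)
\xrightarrow{p_!(f\sma\mathrm{id})}p_!(X\sma_EC_p). \]
Applying $\Sigma^W$ replaces $C_p$ by $S^\nu$ and $\tau$ by $t$. The map $u_Y$
is $\mathrm{id}\sma t$ followed by the inverse of \eqref{proj}, so
$\Sigma^W(\omega_p\circ g)=\phi(f)$. Hence composition with $\omega_p$ is a
bijection for every $Y$, and $\omega_p$ is an equivalence.
\end{proof}

\begin{rem}\label{robust}
The map $t$ can be replaced by any stable map $t'\colon S^W\rtarr p_!S^\nu$ for
which $\psi(t')$ is an equivalence. Indeed, $t'=\phi(k)$ for a self-map $k$ of
$S_E$. Since $Qk=\psi(t')$, the map $k$ is an equivalence, and replacing $t$ by
$t'$ replaces $\phi(f)$ by $\phi(f\circ(\mathrm{id}\sma k))$. The condition on
$t'$ can be checked on fibers. Thus $\omega_p$ is an equivalence for any
equivalence $\alpha_p$ that restricts to Atiyah duality on each fiber of $p$,
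with either sign convention for the pairing.
\end{rem}

\begin{rem}
The case $\Gamma=G$, $P=*$ gives Atiyah duality for $M$ and the Wirthm\"uller
isomorphism for manifolds \cite[\S16.2]{MS}. Taking $M=G/H$ gives the classical
Wirthm\"uller isomorphism. None of these was used above.
\end{rem}

\section{Derived functors on well-grounded spectra}

We prove Proposition \ref{derived}. Results of this kind are well known; see
\cite{MS, Mal2} for systematic treatments. We first record what we use about the
definition of $\Ho G\sS_A$ and its functors.

A {\em level equivalence} is a levelwise weak $G$-equivalence of total spaces. A
spectrum is {\em Serre} if its projections are Serre $G$-fibrations. It is {\em
quasifibrant} if its projections are quasifibrations on all fixed point spaces,
so that fibers agree with homotopy fibers. A map between quasifibrant spectra is
a stable equivalence when it is a $\pi_*$-isomorphism of $G_a$-spectra on each
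fiber. A general map is a stable equivalence when it is level equivalent to such
a map.

The model structures of \cite[Ch.~12]{MS} provide natural level equivalences
$X^c\rtarr X\rtarr RX$. Here $RX$ is Serre, $X^c$ is cofibrant, and $X^c$ is
quasifibrant if $X$ is Serre. In particular, $X\longleftarrow X^c\rtarr(RX)^c$
connects $X$ to a well-grounded quasifibrant spectrum. The pair $(p_!,p^*)$ is a
Quillen adjunction. The derived smash product over $A$ is the derived pullback,
along the diagonal, of the external smash product $\barwedge$ of cofibrant
approximations.

We also use two classical results.

\begin{enumerate}[(a)]
\item Homotopy fibers over a fixed base commute with homotopy pushouts
\cite{Pu}. Therefore a pushout of quasifibrations along a closed fiberwise
cofibration is a quasifibration.
\item For a compact Lie group $H$, smashing with a based $H$-CW complex
preserves $\pi_*$-isomorphisms of orthogonal $H$-spectra. For a representation
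$U$ in the universe, $\Omega^U$ preserves $\pi_*$-isomorphisms, and a map
$\Sigma^UX\rtarr Z$ is a $\pi_*$-isomorphism if and only if its adjoint is one
\cite[III\S\S3,\,4]{MM}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{derived}(i)]
A representation of a section as a fiberwise NDR pair pulls back, pushes
forward, and passes to smash products by the usual product formula. All pushouts
involved are along closed inclusions. Hence our functors preserve well-grounded
spectra.

The functor $p^*$ preserves level equivalences since $p$ is a Serre fibration.
It preserves Serre spectra, and $(p^*Y)_e=Y_{p(e)}$. It therefore preserves all
stable equivalences.

By the gluing lemma, $p_!$ preserves level equivalences between well-grounded
spectra, so $p_!X^c\rtarr p_!X$ is a level equivalence for well-grounded $X$.
Since $p_!$ is a Quillen left adjoint, this proves the claims about it.

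At each level, $X\sma_AK$ is the pushout of
\[ A\longleftarrow X\cup_AK\rtarr X\times_AK, \]
and the right arrow is a closed fiberwise cofibration. Since $K$ is a Serre
fibration, $X\times_AK$ is a homotopy pullback. The gluing lemma shows that
$(-)\sma_AK$ preserves level equivalences between well-grounded spectra, so we
may restrict to quasifibrant $X$. By (a), applied to fixed point spaces,
$X\cup_AK$ and $X\sma_AK$ are then quasifibrant. The fibers of the latter are
the $X_a\sma K_a$, so $(-)\sma_AK$ preserves stable equivalences by (b).

The same argument over $A\times A$ shows that $X\barwedge K$ is quasifibrant and
level equivalent to the external smash product of cofibrant approximations of
$X$ and $K$. Its restriction $X\sma_AK$ to the diagonal $\Delta$ is also
quasifibrant. Comparing fibers, $X\sma_AK\rtarr\Delta^*R(X\barwedge K)$ is a
stable equivalence. Thus $X\sma_AK$ is the derived smash product.
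\end{proof}

\begin{proof}[Proof of Proposition \ref{derived}(ii)]
Let $\Omega^\xi=F_A(S^\xi,-)$ be the point-set right adjoint of $\Sigma^\xi$, so
that $(\Omega^\xi Z)_a=\Omega^{\xi_a}Z_a$. Over $G/H\times D^n\times I$, any
pullback of $\xi$ has the form $(G\times_HU)\times D^n\times I$. A homotopy
lifting problem for a level of $\Omega^\xi Z$ is therefore adjoint to a lifting
problem for that level of $Z$ against the acyclic cofibration of $G$-spaces
\[ G\times_H\bigl((S^U\times\{0\}\cup\{\infty\}\times I)\times D^n\bigr)
\rtarr G\times_H(S^U\times I\times D^n). \]
Thus $\Omega^\xi$ preserves Serre spectra. By (b), $\Omega^\xi R$ preserves
stable equivalences.

Suppose that $X$ is well-grounded and quasifibrant and that $Z$ is Serre. Then
$\Sigma^\xi X$ and $\Omega^\xi Z$ are quasifibrant. Applying (b) on fibers, a
map $\Sigma^\xi X\rtarr Z$ is a stable equivalence if and only if its adjoint is
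one. For any $Y$, this gives natural stable equivalences
\[ (RY)^c\rtarr\Omega^\xi R\,\Sigma^\xi(RY)^c
\qquad\text{and}\qquad
\Sigma^\xi(\Omega^\xi RY)^c\rtarr RY. \]
Hence $\Omega^\xi R$ is inverse to $\Sigma^\xi$ on $\Ho G\sS_A$.
\end{proof}

\end{document}
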